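# A short proof of the well-posedness of Bayesian inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Hosseini's theorem that Bayesian posteriors with possibly heavy-tailed priors exist and are locally Lipschitz in the data, in both the total variation and the Hellinger metric. The usual proofs estimate the change in the likelihood and the change in the normalising constant separately. We show that the second estimate is unnecessary. After one application of the mean value theorem, every term containing that change either has a favourable sign or integrates to zero. The same lines give a quadratic bound on the symmetrised Kullback–Leibler divergence, which is stronger than the Hellinger bound.

## 1. The theorem

Let $X,Y$ be Banach spaces, not necessarily separable. Let $\mu_0$ be a Borel probability measure on $X$, and let $\Phi:X\times Y\to\mathbb R$. Integrals are over $X$ with respect to $\mu_0$ unless another measure is shown. The posterior $\mu^y$ is defined by

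$$
\frac{d\mu^y}{d\mu_0}=p_y:=\frac{e^{-\Phi(\cdot\,;y)}}{Z(y)},\qquad Z(y)=\int e^{-\Phi(\cdot\,;y)}. \tag{1}
$$

For probability measures $P,Q$ with positive $\mu_0$-densities $p,q$, put

$$
d_{TV}(P,Q)=\tfrac12\int|p-q|,\qquad
d_H(P,Q)^2=\tfrac12\int(\sqrt p-\sqrt q)^2,\qquad
J(P,Q)=\int(p-q)\log\frac pq .
$$

The last integrand is nonnegative, and $J(P,Q)=\mathrm{KL}(P\|Q)+\mathrm{KL}(Q\|P)\in[0,\infty]$.

Hosseini's assumptions involve nondecreasing functions $f_1:[0,\infty)\to[1,\infty)$ and $f_2:[0,\infty)\to[0,\infty)$. For each $r>0$ there are constants $M_r,K_r,L_r,C_r$ such that, whenever $\|y\|,\|y'\|<r$:

- **(A1)** $\Phi(u;y)\ge M_r-\log f_1(\|u\|)$ for all $u$.
- **(A2)** $\Phi(u;y)\le K_r$ for $\|u\|<r$.
- **(A3)** $|\Phi(u;y)-\Phi(v;y)|\le L_r\|u-v\|$ for $\|u\|,\|v\|<r$.
- **(A4)** $|\Phi(u;y)-\Phi(u;y')|\le C_r f_2(\|u\|)\,\|y-y'\|$ for all $u$.

We also write $f_i$ for the Borel function $u\mapsto f_i(\|u\|)$. The following statement combines the existence theorem and the stability theorem of [1, Section 4].

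**Theorem 1 (Hosseini).**

**(a)** *Assume (A1)–(A3) and $\int f_1<\infty$. Then (1) defines a unique Borel probability measure $\mu^y$ for every $y$. It is Radon if $\mu_0$ is.*

*For (b) and (c), assume (A1), (A2) and (A4), and let the $\mu^y$ be probability measures defined by (1).*

**(b)** *If $\int f_1f_2<\infty$, then $y\mapsto\mu^y$ is Lipschitz in $d_{TV}$ on every ball $\{\|y\|<r\}$.*

**(c)** *If $\int f_1f_2^2<\infty$, then $y\mapsto\mu^y$ is Lipschitz in $d_H$ on every such ball.*

## 2. Known proofs and what is new

**The splitting proof.** The standard argument is that of Stuart [2] and Dashti–Stuart [3]; see also Sullivan [4] for heavy-tailed priors. With primes denoting the data $y'$, one writes

$$
p_y^{1/k}-p_{y'}^{1/k}
=Z^{-1/k}\big(e^{-\Phi/k}-e^{-\Phi'/k}\big)+e^{-\Phi'/k}\big(Z^{-1/k}-Z'^{-1/k}\big),
$$

where $k=1$ for $d_{TV}$ and $k=2$ for $d_H$. The two terms are bounded separately, the second through an estimate of $|Z-Z'|$.

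Hosseini does this for (b) and refers to [3] for (c). Sprungk [5] uses the method to obtain explicit bounds for potentials that are bounded below. It is also the method of [7] and, in November 2026, of [8]. Latz [6] needs much weaker hypotheses, but obtains continuity rather than a Lipschitz bound.

**The normalisation proof.** The shortest earlier argument I know compresses this splitting into an inequality valid in any normed space:

$$
\Big\|\frac a{\|a\|}-\frac b{\|b\|}\Big\|
\le\frac{\|a-b\|}{\|a\|}+\frac{\big|\|a\|-\|b\|\big|}{\|a\|}
\le\frac{2\|a-b\|}{\|a\|}.
$$

Van der Vaart and van Zanten [9, Lemma 3.1] use it in $L^2$ for bounded perturbations of a log-density; see also [10]. It adapts to Theorem 1: take $a=e^{-\Phi/k}$ and $b=e^{-\Phi'/k}$ in $L^k(\mu_0)$, and bound $a-b$ by the mean value theorem.

**The closest starting point.** Cvetković and Lie [11, Section 3.1] apply the mean value theorem directly to the normalised densities, as we do. Their bound is in terms of $\Phi-\Phi'+\log(Z/Z')$, so deducing stability in the data from it still requires control of $\log(Z/Z')$.

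**What is new.** If the weight supplied by the mean value theorem is kept exact until the end, the term $\log(Z/Z')$ can be deleted at no cost. This is Lemma 2. To my knowledge, the resulting proof of Theorem 1 is new.

All three proofs need a uniform lower bound on $Z$. Their other steps compare as follows.

| | Splitting | Normalisation | This paper |
|---|---|---|---|
| Insert a hybrid term and split | yes | yes | no |
| Estimate the change in $Z$ | yes | yes, by the reverse triangle inequality | no |
| Triangle-type inequalities in $L^1$ and $L^2$ | yes | yes | no |
| Mean value theorem applied to | $e^{-t},\ e^{-t/2},\ t^{-1/2}$ | $e^{-t},\ e^{-t/2}$ | $e^t$ |
| Gives $J\lesssim\Vert y-y'\Vert^2$ | no | no | yes |

The normalisation proof is already short, so the gain over it lies in the steps and tools removed. Lemma 2 uses only linearity and monotonicity of the integral. It needs no inequality of Minkowski, Cauchy–Schwarz or Jensen, and no differentiation under the integral.

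The proof also gives more than Theorem 1. It never uses (A2), it uses (A3) only for measurability, and in (c) it bounds $J$ as well as $d_H^2$. The general Kullback–Leibler bound of [5] is linear in the perturbation. Quadratic rates were known for surrogate posteriors under other hypotheses, for example in [13, Section 3.4.2].

Two ingredients are classical. The weight is the logarithmic mean, whose use as an exact chain rule for differences is familiar from Maas [14]. The cancellation of normalising constants in $J$ is well known for Gibbs measures; see, for example, [15].

## 3. The proof

**Lemma 2.** *Let $P,Q$ be probability measures with $\mu_0$-densities $p,q:X\to(0,\infty)$. Let $\Delta=\log(p/q)+c$, where $c$ is any real constant. Then*

$$
d_{TV}(P,Q)\le\int\max(p,q)\,|\Delta|,\qquad
2d_H(P,Q)^2\le J(P,Q)\le\int\max(p,q)\,\Delta^2 .
$$

*Proof.* Exchanging $p$ and $q$ while negating $\Delta$ and $c$ leaves the statement unchanged, so assume $c\ge0$. Put $\ell=\log p-\log q$ and $w=(p-q)/\ell$, with $w=p$ where $p=q$. By the mean value theorem for the exponential, $w$ lies between $p$ and $q$. Since $\Delta=\ell+c$ and $w\ell=p-q$,

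$$
w\Delta=(p-q)+cw,\qquad w\Delta^2=(p-q)\ell+2c\,(p-q)+c^2w .
$$

The last term of each identity is nonnegative, and $\int(p-q)=0$. Hence

$$
d_{TV}(P,Q)=\int(p-q)_+\le\int w|\Delta|,\qquad
J(P,Q)=\int(p-q)\ell\le\int w\Delta^2. \tag{2}
$$

Finally, $w\le\max(p,q)\le(\sqrt p+\sqrt q)^2$. This gives the stated upper bounds, and also $(p-q)\ell=(p-q)^2/w\ge(\sqrt p-\sqrt q)^2$, which integrates to $J\ge2d_H^2$. ∎

*Proof of Theorem 1(b) and (c).* Fix $r>0$ and a point $y_0$ of $B=\{\|y\|<r\}$. Put $F=e^{-M_r}f_1$ and $L=|C_r|f_2$. By (A4), every $y\in B$ satisfies

$$
Z(y)\ge z:=\int e^{-\Phi(\cdot\,;y_0)-2rL},
$$

and $z>0$ because the integrand is everywhere positive. So (A1) gives $p_y\le F/z$ for all $y\in B$.

For $y,y'\in B$, the function $\Delta=\Phi(\cdot\,;y')-\Phi(\cdot\,;y)$ differs from $\log(p_y/p_{y'})$ by a constant, and $|\Delta|\le L\|y-y'\|$ by (A4). Lemma 2 gives

$$
d_{TV}(\mu^y,\mu^{y'})\le\frac{\|y-y'\|}{z}\int FL,\qquad
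2d_H(\mu^y,\mu^{y'})^2\le J(\mu^y,\mu^{y'})\le\frac{\|y-y'\|^2}{z}\int FL^2. \tag{3}
$$

The first integral is finite under the hypothesis of (b), and the second under that of (c). ∎

*Proof of Theorem 1(a).* This part is routine; positivity of $Z$ is argued as in [6]. By (A3), $e^{-\Phi(\cdot\,;y)}$ is continuous and hence Borel. It is positive, and by (A1) it is at most a constant times $f_1$. Thus $0<Z(y)<\infty$, and (1) determines a unique probability measure.

Suppose $\mu_0$ is Radon and $A$ is Borel. Choose increasing compact sets $A_n\subset A$ with $\mu_0(A\setminus A_n)\to0$. Then $A\setminus\bigcup_nA_n$ is null for $\mu_0$, and hence for $\mu^y$. So $\mu^y(A_n)\uparrow\mu^y(A)$, and $\mu^y$ is Radon. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

### General spaces and approximate potentials

The proof of (3) uses no structure on $X$ beyond the probability measure $\mu_0$. The set $B$ may be any metric space of diameter at most $2r$, with its metric $d$ in place of the norm. The functions $F,L:X\to[0,\infty)$ may be any measurable functions satisfying

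$$
e^{-\Phi(\cdot\,;y)}\le F,\qquad |\Phi(\cdot\,;y)-\Phi(\cdot\,;y')|\le L\,d(y,y')\qquad(y,y'\in B).
$$

The consistent-approximation theorem of [1, Section 5.1] follows in the same way. Fix the data, and let $\mu,\mu_N$ be posteriors with potentials $\Phi,\Phi_N$. Suppose that $e^{-\Phi},e^{-\Phi_N}\le F$ and $|\Phi-\Phi_N|\le\rho_NL$, where $0\le\rho_N\to0$. All the normalising constants are then at least

$$
z=\int e^{-\Phi-L\sup_N\rho_N}>0.
$$

So Lemma 2 gives

$$
d_{TV}(\mu,\mu_N)\le\frac{\rho_N}{z}\int FL,\qquad
2d_H(\mu,\mu_N)^2\le J(\mu,\mu_N)\le\frac{\rho_N^2}{z}\int FL^2 .
$$

### Optimal constants

A better bound on $w$ turns (2) into sharp inequalities with universal constants. These may be compared with the Hellinger bounds of [12], which are weighted by the true posterior alone but have constants depending on the normalising constants.

**Proposition 3.** *In the setting of Lemma 2, let $m=(P+Q)/2$. Then*

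$$
d_{TV}(P,Q)\le\int|\Delta|\,dm,\qquad
8\,d_H(P,Q)^2\le J(P,Q)\le\int\Delta^2\,dm .
$$

*None of these constants can be improved.*

*Proof.* Let $\Lambda(a,b)=\int_0^1a^tb^{1-t}\,dt$, so that $w=\Lambda(p,q)$. The weighted arithmetic–geometric mean inequality gives $\Lambda(a,b)\le(a+b)/2$. We recover the classical bounds (see [16])

$$
w=\frac{\sqrt p+\sqrt q}{2}\,\Lambda(\sqrt p,\sqrt q)\le\frac{(\sqrt p+\sqrt q)^2}{4}\le\frac{p+q}{2}.
$$

The upper bounds now follow from (2). Also $(p-q)\ell=(p-q)^2/w\ge4(\sqrt p-\sqrt q)^2$, so $J\ge8d_H^2$.

For sharpness, take a two-point space with $P=(\theta,1-\theta)$, $\Delta=(\varepsilon,0)$ and $Q\propto e^{-\Delta}P$, where $0<\theta<1$. The first mass of $Q$ is $\theta-\varepsilon\theta(1-\theta)+O(\varepsilon^2)$. As $\varepsilon\downarrow0$,

$$
d_{TV}\sim\varepsilon\theta(1-\theta),\qquad
8d_H^2\sim J\sim\varepsilon^2\theta(1-\theta),\qquad
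\int|\Delta|^k\,dm\sim\varepsilon^k\theta\quad(k=1,2).
$$

Letting $\theta\downarrow0$ shows that the constants are optimal. ∎
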